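\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{alg}[thm]{Algorithm}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\kk}{\Bbbk}
\newcommand{\mm}{\mathfrak m}
\newcommand{\xx}{\mathbf x}
\newcommand{\TT}{\mathcal T}
\newcommand{\UU}{\mathcal U}
\newcommand{\GG}{\mathcal G}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sg}{sg}

\begin{document}

\title[Local cohomology and its socle over semigroup rings]
{Algorithms for local cohomology and its socle\\ over arbitrary affine semigroup rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

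\begin{abstract}
Let $Q \subset \ZZ^d$ be an affine semigroup, not necessarily saturated. We
give an algorithm that computes a sector partition of the local cohomology
$H^i_I(M)$, for any finitely generated $\ZZ^d$-graded $\kk[Q]$-module $M$ and
any monomial ideal $I$. It uses no Gr\"obner bases. For fixed $d$ it runs in
polynomial time when $Q$ is saturated. For arbitrary $Q$, with generators
written in unary, it runs in polynomial time when $d \le 3$, and we prove that
no algorithm does so when $d \ge 4$. At the same cost we find the associated
primes of $H^i_I(M)$ and its first infinite Bass number at each monomial prime.
As an application, we characterize the normal semigroup rings, monomial ideals,
and indices $i$ for which $H^i_I(\kk[Q])$ has infinite-dimensional socle.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Local cohomology with monomial support over an affine semigroup ring can fail
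to be finitely generated and can have infinite-dimensional socle. Helm and
Miller \cite{HM05} showed that over a \emph{normal} semigroup ring it can
nonetheless be computed, in the form of a sector partition. Their algorithm
passes through an injective resolution, so its running time depends on
Gr\"obner basis computations and on the Bass numbers of the input. They left
open the nonnormal case, the computation of associated primes and socle
degrees, and the question that motivated their work, namely when local
cohomology has infinite Bass numbers. This paper removes the normality
hypothesis, determines when polynomial running time is possible, and treats
the remaining questions.

To fix the setting, let $Q \subset \ZZ^d$ be generated by the nonzero columns
$a_1,\ldots,a_m$ of a matrix $A$. Assume that $Q$ generates $\ZZ^d$ and has no
nonzero units, and put $R = \kk[Q]$ for a field $\kk$. Let
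$\tau_1,\ldots,\tau_n$ be the primitive integer functionals that define the
facets of $Q$ and are nonnegative on $Q$. Write $\|A\|$ for $m$ plus the largest
absolute value of an entry of $A$, and $D$ for the largest absolute value of a
minor of $A$ of any size. Thus $D \le d!\,\|A\|^d$.

\begin{defn}\label{d:sector}
A \textbf{block} of \textbf{modulus} $e \ge 1$ is a nonempty set of the form
\[
 \{\beta \in \alpha + e\ZZ^d \mid l_j \le \tau_j(\beta) \le h_j
   \text{ for } j = 1,\ldots,n\},
\]
where $\alpha \in \ZZ^d$ and $l_j,h_j \in \ZZ \cup \{\pm\infty\}$. A
\textbf{sector partition} of a $\ZZ^d$-graded $R$-module $H$ consists of
\begin{enumerate}
\item a partition of $\ZZ^d$ into finitely many \textbf{sectors}, each given as
a finite disjoint union of blocks;
\item for each sector $S$, a finite-dimensional vector space $H_S$ identified
with $H_\alpha$ for every $\alpha \in S$; and
\item for each pair of sectors with $(T-S) \cap Q \ne \emptyset$, a linear map
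$H_S \to H_T$ that agrees with multiplication by $\xx^{\beta-\alpha}$ whenever
$\alpha \in S$, $\beta \in T$, and $\beta - \alpha \in Q$.
\end{enumerate}
The sector partition is \textbf{polyhedral} if every modulus is $1$.
\end{defn}

Polyhedral sector partitions are exactly the sector partitions of \cite{HM05}.
The need for congruences is measured by one integer.

\begin{defn}\label{d:period}
A vector $u \in \ZZ^d$ is \textbf{admissible} if $u \in \ZZ F$ for every face
$F$ of $Q$ with $u \in \RR F$. Let $\kappa(u)$ be the least positive integer
such that $\kappa(u)u$ is admissible. The \textbf{period} of $Q$ is
$\kappa = \max_u \kappa(u)$.
\end{defn}

So $\kappa = 1$ exactly when $\ZZ F = \RR F \cap \ZZ^d$ for all faces $F$. This
holds for saturated semigroups and for many others. Our main theorem is the
following.

\begin{thm}\label{t:main}
Let $Q$ be any affine semigroup as above, $M$ a finitely generated
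$\ZZ^d$-graded $R$-module, and $I$ a monomial ideal. Each $H^i_I(M)$ has an
algorithmically computable sector partition with moduli at most $\kappa$. For
fixed $d$, the running time is polynomial in $\|A\|$, $\kappa$, and the bit
lengths of $M$ and $I$. If $Q$ is saturated, it is polynomial in the bit length
of the whole input.
\end{thm}

Even for saturated $Q$ this is an exponential improvement on \cite{HM05},
because the injective hull of $M$ can have exponentially many summands
(Example~\ref{e:hull}). One would like to delete the congruences and the
parameter $\kappa$ from Theorem~\ref{t:main}. The next theorem says that
neither can be deleted.

\begin{thm}\label{t:sharp}
Fix $d$.
\begin{enumerate}
\item All modules $H^i_I(M)$ over $\kk[Q]$ have polyhedral sector partitions if
and only if $\kappa = 1$.
\item For every $Q$ there are $M$ and $I$, of bit length polynomial in $\|A\|$,
such that every sector partition of $H^0_I(M)$ has at least $\kappa/D^2$ blocks.
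\item If $d \le 3$ then $\kappa \le D^3$. If $d \ge 4$ then no polynomial in
$\|A\|$ bounds $\kappa$, and it is NP-hard to compute
$\max_\alpha \dim_\kk H^1_I(M)_\alpha$, even with all input in unary.
\end{enumerate}
In particular, sector partitions of local cohomology are computable in time
polynomial in $\|A\|$ and the bit lengths of $M$ and $I$ if and only if
$d \le 3$.
\end{thm}

The main construction is a limit $N^u$ of a module $N$ in a direction
$u \in \ZZ^d$. Directions inside $Q$ give localizations, and hence local
cohomology. Directions outside $\pm\RR_+Q$ detect infinite Bass numbers
(Theorem~\ref{t:limit}), with the following algorithmic consequence.

\begin{thm}\label{t:bass}
Let $H = H^i_I(M)$ be as in Theorem~\ref{t:main}.
\begin{enumerate}
\item For every face $F$ and every $j$, the module $\Ext^j_R(\kk[F],H)$ has an
algorithmically computable sector partition. In particular, the socle degrees
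of $H$ form a computable finite union of blocks, all of modulus $1$ if
$\kappa = 1$.
\item Within the time bounds of Theorem~\ref{t:main}, one can list the
associated primes of $H$, decide for each monomial prime $P_F$ whether all of
the Bass numbers $\mu^j(P_F,H)$ are finite, and if not, find the least $j$ for
which $\mu^j(P_F,H)$ is infinite. This $j$ is at most $d$.
\end{enumerate}
\end{thm}

For the ring itself the criterion is combinatorial. Suppose that $Q$ is
saturated and $I \ne R$. A transverse section of $\RR_+Q$ is a polytope of
dimension $d-1$ with facets numbered $1,\ldots,n$. Let $\Delta$ be its
subcomplex corresponding to the faces $F$ with $P_F \supseteq I$. For
$\pi \subseteq \{1,\ldots,n\}$, let $\Delta_\pi$ be the intersection of $\Delta$
with the union of the facets indexed by $\pi$. The hyperplanes $\ker \tau_j$ cut
$\RR^d$ into open \textbf{chambers}. Given a chamber $C$, a vector $u$ spanning
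an extreme ray of $\overline C$, and a ray $\rho$ of $Q$, put
\[
 \pi(C) = \{j \mid \tau_j > 0 \text{ on } C\}, \quad
 \pi(C,u,\rho) = \pi(C) \cup \{j \mid \tau_j(u) = 0,\ \tau_j(\rho) \ne 0\}.
\]

\begin{thm}\label{t:socle}
For saturated $Q$, the module $H^i_I(R)$ has infinite-dimensional socle if and
only if there are a chamber $C$ and an extreme ray $\RR_+u$ of $\overline C$
such that the map on relative homology
\begin{equation}\label{eq:crit}
 H_{d-i-1}(\Delta,\Delta_{\pi(C)};\kk) \longrightarrow
 \bigoplus_{\rho} H_{d-i-1}(\Delta,\Delta_{\pi(C,u,\rho)};\kk)
\end{equation}
is not injective. The same criterion holds with the canonical module $\omega_R$
in place of $R$.
\end{thm}

This answers the problem of characterizing infinite-dimensional socles posed in
\cite[Chapter~13]{MS}. The criterion involves only $\kk$, $\Delta$, and the
oriented matroid of $\tau_1,\ldots,\tau_n$. It takes a closed form when
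$i = d-1$ (Corollary~\ref{c:top}). In general the oriented matroid cannot be
replaced by the face lattice of $Q$ (Example~\ref{e:cube}).

Section~\ref{sec:holes} bounds the holes of $Q$. Section~\ref{sec:encode} shows
that one decomposition of $\ZZ^d$ serves for $M$, its limits, and all of its
local cohomology, and Section~\ref{sec:blocks} computes this decomposition.
Theorems~\ref{t:main} and~\ref{t:sharp} are proved in Section~\ref{sec:lc},
Theorem~\ref{t:bass} in Section~\ref{sec:bass}, and Theorem~\ref{t:socle} in
Section~\ref{sec:socle}.

\subsection*{Historical context}

The closest work since \cite{HM05} is that of Dao, Miller, Monta\~no, O'Neill,
and Woods \cite{DMMOW}. They prove that local cohomology and Ext preserve
constructibility in the sense of Presburger arithmetic, with no normality
hypothesis. The existence of some finite decomposition of $H^i_I(M)$ into
Presburger sets, and the Presburger definability of its socle degrees, are
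therefore known. They name algorithms, and bounds on the subdivisions and coset
partitions, as next steps. Theorems~\ref{t:main} and~\ref{t:sharp} supply the
algorithm and upper and lower bounds for an individual module, with all walls
parallel to facets of $Q$. Theorem~\ref{t:bass}(2) concerns infinitely many Ext
modules at once, so it does not follow from constructibility of each one.

Matusevich and Yu \cite{MY} give Hochster-type formulas over nonnormal
semigroup rings when the support is the maximal ideal. For arbitrary monomial
support, local cohomology has been described for canonical modules of normal
rings by Yanagawa \cite{Yan}, for reflexive modules of rank one by Perling
\cite{Per}, and in terms of differential operators by Hsiao \cite{Hsi}. The
encodings used below are the finite poset encodings of Miller \cite{Mil}. That
the holes of $Q$ are organized along translates of faces is known from
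\cite{HTY,Kat}; what we need in addition is a polynomial bound.

The first infinite-dimensional socle was found by Hartshorne \cite{Har}. Helm
and Miller \cite{HM03} proved that all $H^i_I(M)$ have finite Bass numbers
exactly when the saturation of $Q$ is simplicial. In the nonsimplicial case
they found a two-dimensional face $F$ such that $H^{d-1}_{P_F}$ of the canonical
module of the normalization has infinite-dimensional socle.
Theorems~\ref{t:socle} and~\ref{t:limit} decide the question for each ideal and
each cohomological degree separately.

\subsection*{Conventions and notation}

The semigroup $Q$ need not be saturated except in Section~\ref{sec:socle}. All
modules are $\ZZ^d$-graded. A face $F$ has prime ideal $P_F$, with
$R/P_F = \kk[F]$, and $\mm = P_{\{0\}}$. We write $N_F$ for the localization of
$N$ at the monomials in $F$, and we set
\[
 Z(F) = \{j \mid \tau_j(F) = 0\}, \qquad f_F = \sum_{a_i \in F} a_i .
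\]
Then $\RR F = \bigcap_{j \in Z(F)} \ker\tau_j$ and
$N_F = N[\xx^{-f_F}]$. Every element of $Q$ is admissible, since
$Q \cap \RR F = F$.

The module $M$ is given by the degrees of generators and relations together
with the matrix of scalar coefficients. The ideal $I$ is given by the exponents
of monomial generators. These degrees are written in binary, and scalars and
field operations have unit cost. A saturated $Q$ may be given by its primitive
ray vectors in binary; in that case $f_F$ means the sum of those lying in $F$.
We use without comment that, for fixed $d$, the faces of a cone and the regions
of a hyperplane arrangement can be listed in polynomial time, and that lattice
computations take polynomial time \cite{Sch}. We also use Lenstra's theorem
\cite{Len}: in fixed dimension, one can in polynomial time find an integer
point in a rational polyhedron or show that there is none.

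\section{Bounding the holes}\label{sec:holes}

In this section $Q$ is arbitrary. The goal is a description of $Q$ by
polynomially many inequalities and lattice conditions.

Two bounds are used repeatedly. First, $0 \le \tau_j(a_i) \le D$, because the
determinant with $d-1$ independent generators of the $j$th facet is a nonzero
integer multiple of $\tau_j$. Second, the torsion subgroup of $\ZZ^d/\ZZ F$ has
order at most $D$, because its order divides a nonzero minor of $A$. In
particular $\kappa \le D!$.

Put $K = (mD)^2$, and for each face $F$ let
\[
 F^\circ = \{\gamma \in \ZZ F \mid \tau_j(\gamma) \ge K
   \text{ for all } j \notin Z(F)\}.
\]
The following is a quantitative form of the standard conductor lemma
(compare \cite{Kho}).

\begin{lemma}\label{l:conductor}
$F^\circ \subseteq F$.
\end{lemma}

\begin{proof}
We may assume $F \ne \{0\}$. Let $\gamma \in F^\circ$, and let $A_F$ be the
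submatrix of columns in $F$. Since $\tau_j(f_F) \le mD$, the vector
$\gamma - mDf_F \in \RR F$ is nonnegative under every $\tau_j$, so it lies in
$\RR_+F$. Hence $\gamma = A_Fy$ for a real vector $y$ with all entries at least
$mD$. Also $\gamma = A_Fz$ for an integer vector $z$. By Cramer's rule, the real
kernel of $A_F$ has a basis of at most $m$ integer vectors $c_k$ with entries
bounded by $D$ in absolute value. Write $y - z = \sum s_kc_k$. The integer
vector $z' = z + \sum \lfloor s_k \rfloor c_k$ satisfies $A_Fz' = \gamma$ and
differs from $y$ by at most $mD$ in each entry. So $z' \ge 0$.
\end{proof}

\begin{prop}\label{p:holes}
Let $W = \{\sum \lambda_ia_i \mid \lambda_i \in \ZZ,\ 0 \le \lambda_i < K\}$.
Then
\[
 Q = \bigcup_{F} \bigcup_{w \in W} (w + F^\circ).
\]
For fixed $d$, the set $W$ can be listed in time polynomial in $\|A\|$.
\end{prop}

\begin{proof}
The right side lies in $Q$ by Lemma~\ref{l:conductor}. Conversely, let
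$\alpha = \sum \lambda_ia_i$ with $\lambda_i \in \NN$. Let $F$ be the smallest
face containing every $a_i$ with $\lambda_i \ge K$. Then
$w = \sum_{a_i \notin F} \lambda_ia_i$ lies in $W$, and $\alpha - w \in F$. If
$j \notin Z(F)$, then by minimality of $F$ some $a_i$ with $\lambda_i \ge K$ has
$\tau_j(a_i) \ge 1$. Hence $\tau_j(\alpha - w) \ge K$, and
$\alpha - w \in F^\circ$.

To list $W$, add the multiples of one generator at a time and discard
repetitions. All partial sums have entries at most $mK\|A\|$ in absolute value.
\end{proof}

\section{Sector partitions from encodings}\label{sec:encode}

Again $Q$ is arbitrary. This section shows that the conditions which determine
the graded pieces of $M$ also determine those of its local cohomology.

\begin{defn}\label{d:test}
A \textbf{test} is a subset of $\ZZ^d$ of the form $\{\tau_j \ge \theta\}$ with
$\theta \in \ZZ$, or of the form $c + \ZZ F$ with $c \in \ZZ^d$. A
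\textbf{test family} is a finite set $\TT$ of tests that contains
$\{\tau_j \ge 0\}$ for all $j$ and, along with each $c + \ZZ F$, contains
$\{\tau_j \ge \tau_j(c)\}$ and $\{\tau_j \ge \tau_j(c)+1\}$ for all
$j \in Z(F)$. The \textbf{signature} $\sg(\alpha)$ of $\alpha \in \ZZ^d$ is the
set of tests in $\TT$ that contain $\alpha$.
\end{defn}

Every finite set of tests generates a test family in the evident way.

\begin{defn}\label{d:encoding}
An \textbf{encoding} of a module $N$ over $\TT$ consists of a finite poset
$\Pi$, a functor $V$ from $\Pi$ to finite-dimensional vector spaces, a map
$t\colon \ZZ^d \to \Pi$, and identifications $N_\alpha = V(t(\alpha))$, such that
\begin{enumerate}
\item $t(\alpha)$ depends only on $\sg(\alpha)$; and
\item for $a \in Q$, we have $t(\alpha) \le t(\alpha+a)$, and $V$ sends this
relation to multiplication by $\xx^a$.
\end{enumerate}
\end{defn}

One can always replace $\Pi$ by the image of $t$, and we do so in computations.
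Conversely, any $V$ and $t$ with $t(\alpha) \le t(\alpha+a)$ for $a \in Q$ define
a module, the \textbf{pullback} of $V$ along $t$.

\begin{lemma}\label{l:fg}
Let $B$ be the set of degrees of the generators and relations of $M$. Then $M$
has an encoding over the family $\TT_M$ generated by the tests
\[
 b + w + \ZZ F \quad\text{and}\quad \{\tau_j \ge \tau_j(b+w) + K\}
\]
for $b \in B$, $w \in W$, and all $F$ and $j$. If $Q$ is saturated, the tests
$\{\tau_j \ge \tau_j(b)\}$ suffice.
\end{lemma}

\begin{proof}
Let $t(\alpha) = \{b \in B \mid \alpha - b \in Q\}$, and order these sets by
inclusion. By Proposition~\ref{p:holes}, or directly in the saturated case,
$t(\alpha)$ depends only on $\sg(\alpha)$. For $p$ in the image of $t$, let
$V(p)$ be the cokernel of the scalar submatrix given by the generators and
relations with degrees in $p$. A relation with degree in $p$ involves only
generators with degrees in $p$. So inclusions of sets of generators make $V$ a
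functor, and its pullback is $M$.
\end{proof}

\begin{lemma}\label{l:limit}
Let $u$ be admissible. Then $\sg(\alpha + su)$ is constant for large integers
$s$, and its eventual value depends only on $u$ and $\sg(\alpha)$.
\end{lemma}

\begin{proof}
The test $\{\tau_j \ge \theta\}$ eventually holds if $\tau_j(u) > 0$, eventually
fails if $\tau_j(u) < 0$, and is independent of $s$ if $\tau_j(u) = 0$. The test
$c + \ZZ F$ is independent of $s$ if $u \in \ZZ F$. Otherwise $u \notin \RR F$
by admissibility, so the test holds for at most one $s$.
\end{proof}

\begin{defn}\label{d:limit}
Given an encoding $(V,t)$ of $N$ and an admissible $u$, let $t^u(\alpha)$ be the
eventual value of $t(\alpha + su)$. The \textbf{limit} $N^u$ is the pullback of
$V$ along $t^u$.
\end{defn}

By Lemma~\ref{l:limit}, $(V,t^u)$ is an encoding of $N^u$ over the same family
$\TT$. Localization is a special case. Write $t^F$ for $t^{f_F}$. The space
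$(N_F)_\alpha$ is the direct limit of the spaces $N_{\alpha + sf_F}$, whose
transition maps are eventually the identity of $V(t^F(\alpha))$. Hence
$N_F = N^{f_F}$. If $F \subseteq G$ then $s'f_G - sf_F \in Q$ for $s' \ge s$.
Therefore $t^F(\alpha) \le t^G(\alpha)$, and $V$ sends this relation to the
natural map $N_F \to N_G$ in degree $\alpha$.

The \v Cech complex on the generators of $I$ has exponentially many terms, so we
use the standard variant indexed by chains of faces. Let $\UU$ be the set of
faces that contain the exponent of a generator of $I$; equivalently,
$P_F \not\supseteq I$. Put $C^0_I(N) = N$ and
\[
 C^p_I(N) = \bigoplus_{F_1 \subsetneq \cdots \subsetneq F_p \text{ in } \UU}
   N_{F_p} \qquad (p \ge 1).
\]
The component of the differential of $y$ at a chain is the alternating sum of
the components of $y$ at the chains obtained by omitting one face, each mapped
to the localization at the largest face.

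\begin{lemma}\label{l:complex}
For every module $N$, the cohomology of $C^\bullet_I(N)$ is $H^\bullet_I(N)$.
\end{lemma}

\begin{proof}
The functor $C^\bullet_I$ is exact and commutes with direct sums. Applying it to
a graded injective resolution of $N$, we see that it suffices to show that
$\Gamma_I J \to C^\bullet_I(J)$ is a quasi-isomorphism for graded injective $J$.
Such a $J$ is a direct sum of shifts of graded injective hulls $E$ of the
modules $\kk[G]$ \cite{GW}. Monomials in $G$ act invertibly on $E$, and all
other monomials act locally nilpotently. So $E_F = E$ if $F \subseteq G$, and
$E_F = 0$ otherwise. Thus $C^\bullet_I(E)$ is $E$ tensored with the augmented
cochain complex of the order complex of $\{F \in \UU \mid F \subseteq G\}$. If
$G \in \UU$, this order complex is a cone and $\Gamma_I E = 0$. If
$G \notin \UU$, it is empty and $\Gamma_I E = E$.
\end{proof}

\begin{thm}\label{t:encode}
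If $N$ has an encoding over $\TT$, then so does $H^i_I(N)$, for every monomial
ideal $I$ and every $i$.
\end{thm}

\begin{proof}
Let $\tilde t(\alpha)$ be the tuple $(t^F(\alpha))_F$ indexed by all faces, and
order these tuples componentwise. By Lemma~\ref{l:limit}, $\tilde t(\alpha)$
depends only on $\sg(\alpha)$, and clearly
$\tilde t(\alpha) \le \tilde t(\alpha+a)$ for $a \in Q$. Each tuple $p = (p_F)$
in the image satisfies $p_F \le p_G$ for $F \subseteq G$. Replacing $N_F$ by
$V(p_F)$ in the definition of $C^\bullet_I(N)$, with $N = N_{\{0\}}$, therefore
gives a complex of vector spaces that is functorial in $p$. Its pullback along
$\tilde t$ is $C^\bullet_I(N)$. By Lemma~\ref{l:complex}, its $i$th cohomology
encodes $H^i_I(N)$.
\end{proof}

\section{Computing sector partitions}\label{sec:blocks}

We now turn an encoding into a sector partition, still for arbitrary $Q$. A
single modulus for all of $\ZZ^d$ could be much larger than $\kappa$, so the
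modulus is chosen region by region.

\begin{alg}\label{a:blocks}\mbox{}

\noindent\textsc{input}\quad a test family $\TT$

\noindent\textsc{output}\quad a partition of $\ZZ^d$ into blocks, with a point
in each block

\noindent\textsc{for} each region $P$ cut out by the hyperplanes
$\tau_j = \theta - \frac12$, where $\{\tau_j \ge \theta\} \in \TT$, such that $P$
contains a lattice point $\alpha$, \textsc{do}
\begin{enumerate}
\item let $\GG$ consist of $Q$ and the faces $F$ for which some test
$c + \ZZ F$ in $\TT$ has $\alpha \in c + \RR F$;
\item let $L = \bigcap_{F \in \GG} \RR F$, and let $e$ be the exponent of the
finite group $(L \cap \ZZ^d)/\bigcap_{F \in \GG} \ZZ F$;
\item output each nonempty intersection of $P$ with a coset of $e\ZZ^d$,
together with one of its points.
\end{enumerate}
\end{alg}

\begin{prop}\label{p:blocks}
Algorithm~\ref{a:blocks} outputs at most $((|\TT|+1)\kappa)^d$ blocks, of moduli
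at most $\kappa$, and the signature is constant on each. On each block, every
$\tau_j$ has a finite upper or lower bound. For fixed $d$, the running time is
polynomial in $\kappa$ and the bit length of the input.
\end{prop}

\begin{proof}
There are at most $(|\TT|+1)^d$ regions. The lattice points in a region $P$ are
defined by integer bounds on the $\tau_j$, with at least one bound for each $j$
because $\{\tau_j \ge 0\} \in \TT$. Every half-space test is constant on $P$.

Consider a test $c + \ZZ F$ in $\TT$. By Definition~\ref{d:test}, either all
lattice points of $P$ lie in $c + \RR F$ or none do. If none do, the test fails
throughout $P$. If all do, then $F \in \GG$. It follows that the difference of
two lattice points of $P$ lies in $L$. If this difference also lies in $e\ZZ^d$,
then it lies in $e(L \cap \ZZ^d)$, which is contained in $\ZZ F$ for each
$F \in \GG$. So the two points have the same signature.

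The group in step~(2) has an element $u$ of order $e$. Since $u \in \RR F$ for
all $F \in \GG$, this order divides $\kappa(u)$. Hence $e \le \kappa$. The
algorithm solves at most $1 + \kappa^d$ integer programs in $d$ variables per
region, so Lenstra's theorem gives the time bound.
\end{proof}

\begin{cor}\label{c:sectors}
An encoding $(V,t)$ of $N$ over $\TT$ yields a sector partition of $N$ whose
sectors are the nonempty fibers of $t$, with moduli at most $\kappa$.
\end{cor}

\begin{proof}
Each fiber is a union of blocks from Algorithm~\ref{a:blocks}. The spaces and
maps are those of $V$.
\end{proof}

\begin{remark}\label{r:pairs}
The functor $V$ supplies a map for every comparable pair of sectors, and these
include all pairs required by Definition~\ref{d:sector}. To single out the
required pairs, write $Q$ as a union of blocks by applying Lemma~\ref{l:fg} and
Algorithm~\ref{a:blocks} to $M = R$. Then test whether $\beta - \alpha$ can lie
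in a block of $Q$ with $\alpha$ and $\beta$ in given blocks. This is an integer
program in $3d$ variables.
\end{remark}

\section{Computing local cohomology}\label{sec:lc}

The semigroup $Q$ remains arbitrary. We assemble the algorithm and then show
that its complexity cannot be substantially reduced.

\begin{alg}\label{a:lc}\mbox{}

\noindent\textsc{input}\quad $Q$, a presentation of $M$, generators of $I$, and
an index $i$

\noindent\textsc{output}\quad a sector partition of $H^i_I(M)$
\begin{enumerate}
\item Form $\TT_M$ and apply Algorithm~\ref{a:blocks} to it. Record the
signature of each block.
\item Tabulate the encoding $(V,t)$ of Lemma~\ref{l:fg}.
\item For each block and each face $F$, find the limit signature in the
direction $f_F$ by the rules in the proof of Lemma~\ref{l:limit}. Look up $t^F$
in the table.
\item Group the blocks by the value of $\tilde t$. For each value compute the
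$i$th cohomology of the complex in the proof of Theorem~\ref{t:encode}, and for
each comparable pair of values compute the induced map.
\end{enumerate}
\end{alg}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Algorithm~\ref{a:lc} is correct by Theorem~\ref{t:encode} and
Corollary~\ref{c:sectors}. Note that a limit signature is the signature of some
lattice point, so it does occur in the table.

Fix $d$. The number of faces is polynomial in the number of rays. So is the
number of chains of faces, since a chain has at most $d+1$ members. By
Proposition~\ref{p:holes}, $\TT_M$ is computed in time polynomial in $\|A\|$ and
the bit length of $M$. Proposition~\ref{p:blocks} then bounds step~(1) and the
number of blocks. Each $V(p)$ has dimension at most the number of generators of
$M$. So steps (2)--(4) consist of polynomially many table lookups and linear
algebra computations of polynomial size.

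If $Q$ is saturated, then $\kappa = 1$ and $\TT_M$ has at most $n(|B|+1)$
members. The set $W$ is not needed, and every step is polynomial in the bit
length of the input.
\end{proof}

Steps (1)--(3) do not involve $I$ or $i$. Thus the same sectors serve for all
local cohomology modules of $M$ with monomial support.

\begin{example}\label{e:hull}
Let $R = \kk[x_1y_1, x_1y_2, x_2y_1, x_2y_2]$ and
$M = R/\langle (x_1y_1)^s, (x_1y_2)^s \rangle$. The bit length of $M$ is
$O(\log s)$. A monomial of $R$ vanishes in $M$ exactly when it is divisible by
$x_1^sy_1^s$ or $x_1^sy_2^s$ in the polynomial ring. Hence the monomials
$x_1^px_2^{2s-2-p}(y_1y_2)^{s-1}$ for $s \le p \le 2s-2$ are nonzero elements of
the socle of $M$. The injective hull of $M$ therefore has at least $s-1$
summands, whereas Algorithm~\ref{a:lc} takes time polynomial in $\log s$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
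(1) If $\kappa = 1$, apply Theorem~\ref{t:main}. Otherwise there are a face $F$
and a vector $u \in \RR F \cap \ZZ^d$ of order $o > 1$ in $\ZZ^d/\ZZ F$. After
adding a multiple of $f_F$, we may assume that $u$ is in the relative interior
of $\RR_+F$. By Lemma~\ref{l:conductor}, for large $s$ we have $su \in F$ if and
only if $o$ divides $s$. So the Hilbert function of $H^0_{P_F}(\kk[F]) = \kk[F]$
is not eventually constant on $\NN u$. A polyhedral sector partition would force
it to be, because a polyhedron meets a line in an interval.

\smallskip
(2) We may assume $\kappa > 1$. Choose $u$ with $\kappa(u) = \kappa$, and let $q$
range over the maximal prime powers dividing $\kappa$. For each $q$ there is a
proper face $F_q$ with $u \in \RR F_q$ such that $q$ divides the order $o_q$ of
$u$ in $\ZZ^d/\ZZ F_q$. Here $o_q \le D$ and $o_q$ divides $\kappa$. In
particular $\sum q \le D^2$. Let $L = \bigcap_q \RR F_q$. Reducing $u$ modulo
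$D!\,(L \cap \ZZ^d)$ does not change any $o_q$, so we may assume that $u$ has bit
length polynomial in $\|A\|$.

Put $k = K + \kappa \max_j |\tau_j(u)|$. Let $M$ be the direct sum, over all $q$
and all $0 \le r < o_q$, of $(r \bmod q)$ copies of $\kk[F_q]$ shifted to be
generated in degree $ru - kf_{F_q}$. There are at most $D^3$ summands, so $M$ has
polynomial bit length. The ideal $I = \langle \xx^{f_Q} \rangle$ annihilates $M$,
so $H^0_I(M) = M$. For $0 \le s < \kappa$, Lemma~\ref{l:conductor} shows that
$(s-r)u + kf_{F_q} \in F_q$ if and only if $s \equiv r \pmod{o_q}$. Therefore
\[
 \dim_\kk M_{su} = \sum_q (s \bmod q) \qquad\text{for } 0 \le s < \kappa.
\]

A block of a sector partition meets $\{su \mid 0 \le s < \kappa\}$ in an
arithmetic progression on which this dimension is constant. Suppose that such a
progression $s = s_0 + l\delta$, $l = 0,1,\ldots$, has more than $\sum q$ terms,
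where $0 < \delta < \kappa$. For all $l \in \NN$ define
\[
 g(l) = \sum_q \bigl( ((s_0 + l\delta) \bmod q) - (s_0 \bmod q) \bigr).
\]
This sequence satisfies the linear recurrence with characteristic polynomial
$\prod_q (z^q - 1)$, and its first $\sum q$ terms vanish. So it vanishes
identically. Taking $l \equiv 1 \pmod q$ and $l \equiv 0 \pmod{\kappa/q}$ shows
that $q$ divides $\delta$. This holds for every $q$, contradicting
$\delta < \kappa$. Hence each block contains at most $D^2$ of these $\kappa$
points.

\smallskip
(3) Let $d \le 3$ and $u \ne 0$. Every proper nonzero face is a ray or a facet.
The vector $u$ lies in the span of at most one ray. It lies in the spans of at
most two facets, because the $\tau_j$ are extreme rays of a pointed cone, and
those vanishing on $u$ span a space of dimension at most $2$. Each of these
faces contributes a factor of at most $D$ to $\kappa(u)$, so $\kappa \le D^3$.

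For $d \ge 4$ it is enough to treat $d = 4$ and take the product with
$\NN^{d-4}$. Fix $r \ge 2$ and positive integers $o_0 = 1, o_1,\ldots,o_r$. Put
$u = (0,0,1,0)$ and $v_l = (l,\binom l2,0,1)$, and let $Q$ be generated by $v_l$
and $v_l + o_lu$ for $0 \le l \le r$. These vectors generate $\ZZ^4$. The points
$(l,\binom l2)$ are the vertices of a convex polygon, so
$G_l = \NN v_l + \NN(v_l + o_lu)$ is a face of $Q$. The order of $u$ modulo
$\ZZ G_l$ is $o_l$. Taking $o_l = l$ for $l \ge 1$ gives $\|A\| = O(r^2)$ and
$\kappa \ge \operatorname{lcm}(1,\ldots,r)$, which is exponential in $r$.

For hardness we encode truth assignments by residues, as in \cite{SM}. Take a
3-CNF formula with $r \ge 2$ clauses. An integer $s$ defines the assignment in
which the $k$th variable is true when the $k$th prime divides $s$. Let $o_l$ be
the product of the primes of the variables in clause $l$, and let
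$S_l \subseteq \{0,\ldots,o_l-1\}$ be the set of residues satisfying that clause.
Put
\[
 M = \bigoplus_{l=1}^r M_l, \quad
 M_l = \bigoplus_{c \in S_l} \kk[G_l](-cu), \quad
 I = \langle \xx^{v_1},\ldots,\xx^{v_r} \rangle.
\]
These data have polynomial size in unary. The ring $\kk[G_l]$ is a polynomial
ring in two variables, in which $I$ generates $\langle \xx^{v_l} \rangle$. So
$H^1_I(\kk[G_l])$ has a basis in the degrees $\lambda v_l + \mu(v_l + o_lu)$ with
$\lambda < 0 \le \mu$. It follows that $H^1_I(M_l)$ is supported in the plane
$\RR G_l$ and has dimension at most $1$ in each degree. It is nonzero in degree
$su$ exactly when $s \ge o_l$ and $s$ satisfies clause $l$. Any two of the planes
meet in $\RR u$, and every assignment arises from arbitrarily large $s$. Hence
$\max_\alpha \dim_\kk H^1_I(M)_\alpha = r$ if and only if the formula is
satisfiable.

The final assertion follows from Theorem~\ref{t:main} and parts (2) and~(3).
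\end{proof}

\begin{remark}\label{r:binary}
For unsaturated $Q$, the quantity $\|A\|$ in Theorem~\ref{t:main} cannot be
replaced by the bit length of $A$ unless $\mathrm P = \mathrm{NP}$. Indeed, for
$d = 1$ we have $\kappa = 1$ and $H^1_\mm(R) = \kk[\ZZ]/\kk[Q]$. A sector
partition of this module decides membership in $Q$, which is the NP-complete
knapsack problem \cite[Chapter~18]{Sch}.
\end{remark}

\section{Computing socles and Bass numbers}\label{sec:bass}

In this section $Q$ is arbitrary and $N$ is any module with an encoding $(V,t)$
over a test family $\TT$. By Theorem~\ref{t:encode}, this includes
$N = H^i_I(M)$.

\begin{lemma}\label{l:ext}
The module $E = \Ext^j_R(\kk[F],N)$ has a computable encoding over a larger test
family. For every admissible $u$ and every $\alpha$,
\[
 \Ext^j_R(\kk[F],N^u)_\alpha \cong E_{\alpha+su} \qquad\text{for } s \gg 0.
\]
\end{lemma}

\begin{proof}
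Compute a graded free resolution $\mathcal F_\bullet$ of $\kk[F]$ through
homological degree $j+1$, and let $B'$ be the finite set of degrees of its basis
elements. In degree $\alpha$, the terms of $\Hom_R(\mathcal F_\bullet,N)$ are
direct sums of spaces $N_{\alpha+b}$ with $b \in B'$. The differentials are fixed
scalar combinations of multiplication maps $N_{\alpha+b} \to N_{\alpha+b'}$ with
$b' - b \in Q$. So the complex is a functor of the tuple
$(t(\alpha+b))_{b \in B'}$. This tuple is determined by the translates of the
tests in $\TT$ by the vectors $-b$, which proves the first claim. The same
construction with $t^u$ computes Ext into $N^u$, and
$t^u(\alpha+b) = t(\alpha+su+b)$ for all $b \in B'$ once $s$ is large.
\end{proof}

Consider the lines in $\RR^d$ that are intersections of hyperplanes
$\ker\tau_j$. An \textbf{edge direction} is one of the two shortest nonzero
admissible vectors on such a line. There are at most $2n^{d-1}$ edge directions.

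\begin{thm}\label{t:limit}
For every face $F$, the least $j$ with $\mu^j(P_F,N) = \infty$ equals the least
$j$ such that
\[
 H^j_{P_F}\bigl((N_F)^u\bigr) \ne 0
 \quad\text{for some edge direction } u \notin \RR F.
\]
In particular, one of these minima exists if and only if the other does.
\end{thm}

\begin{proof}
The Bass number $\mu^j(P_F,N)$ is the rank of the graded $\kk[\ZZ F]$-module
$E = \Ext^j_R(\kk[F],N_F)$. The graded pieces of $E$ are finite-dimensional, so
the rank is infinite exactly when the support of $E$ meets infinitely many
cosets of $\ZZ F$. Since $\ZZ F$ has finite index in $\RR F \cap \ZZ^d$, this
happens exactly when the support is unbounded modulo $\RR F$. We claim that this
is equivalent to
\begin{equation}\label{eq:ext}
 \Ext^j_R\bigl(\kk[F],(N_F)^u\bigr) \ne 0
 \quad\text{for some edge direction } u \notin \RR F.
\end{equation}

If (\ref{eq:ext}) holds in degree $\alpha$, then by Lemma~\ref{l:ext} the support
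of $E$ contains $\alpha + su$ for all large $s$. So it is unbounded modulo
$\RR F$.

Conversely, by Lemma~\ref{l:ext} the support of $E$ is a finite union of blocks
as in Proposition~\ref{p:blocks}. Suppose that one of them, say
$P \cap (\alpha + e\ZZ^d)$ with $\alpha \in P$, is unbounded modulo $\RR F$. Then
the recession cone of $P$ is not contained in $\RR F$. This cone is defined by
conditions $\tau_l \ge 0$ or $\tau_l \le 0$, with at least one for each $l$. So it
is pointed, and its extreme rays are spanned by edge directions. One of these,
$u$, lies outside $\RR F$. The block contains $\alpha + seu$ for all $s \in \NN$,
and Lemma~\ref{l:ext} gives (\ref{eq:ext}).

Finally, for an ideal $\mathfrak a$ of a noetherian ring $R$ and any module $X$,
finitely generated or not, the least $j$ with
$\Ext^j_R(R/\mathfrak a,X) \ne 0$ equals the least $j$ with
$H^j_{\mathfrak a}(X) \ne 0$ \cite[Theorem~9.1]{ILL}. Apply this to
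$\mathfrak a = P_F$ and $X = (N_F)^u$ for each $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:bass}]
Part (1) follows from Lemma~\ref{l:ext} and Corollary~\ref{c:sectors}, since the
socle is $\Ext^0_R(\kk,H)$.

For (2), the associated primes of a graded module are monomial primes, and $P_F$
is associated to $H$ exactly when $H^0_{P_F}(H_F) \ne 0$. By
Theorem~\ref{t:limit}, the questions about Bass numbers are answered by testing
which modules $H^j_{P_F}((H_F)^u)$ vanish. Only $j \le d$ matter, by
Grothendieck's vanishing theorem. There are polynomially many triples $(F,u,j)$.
Each module involved is obtained from the encoding of $H$ by at most two limits
and one application of Theorem~\ref{t:encode}, all over the same family $\TT_M$.
These operations are carried out as in steps (3) and (4) of
Algorithm~\ref{a:lc}, within the same time bounds.
\end{proof}

\begin{remark}\label{r:simplicial}
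Suppose that a nonzero integer multiple of $u$ equals an element
$a \in Q \setminus F$. Then $\xx^a \in P_F$ acts invertibly on $(N_F)^u$, so $u$
contributes nothing in Theorem~\ref{t:limit}. If $\RR_+Q$ is simplicial, every
edge direction outside $\RR F$ is of this kind. This recovers the finiteness of
Bass numbers at monomial primes proved in \cite{HM03}.
\end{remark}

\section{Infinite-dimensional socles}\label{sec:socle}

From now on $Q$ is saturated and $I \ne R$, and we use the notation introduced
before Theorem~\ref{t:socle}. The canonical module $\omega = \omega_R$ is spanned
by the monomials in the interior of $\RR_+Q$. It has a graded injective
resolution whose $p$th term is $\bigoplus_{\dim F = d-p} \kk\{F-Q\}$, with
differential given by the incidence signs of the faces \cite[Chapter~12]{MS}.
Here $\kk\{F-Q\}$ is the graded injective hull of $\kk[F]$. It is
one-dimensional in the degrees $\beta$ with $\tau_j(\beta) \le 0$ for all
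$j \in Z(F)$, and zero in all other degrees.

\begin{proof}[Proof of Theorem~\ref{t:socle}]
For $\pi \subseteq \{1,\ldots,n\}$, let $V(\pi) = \kk$ if $\pi = \{1,\ldots,n\}$
and $V(\pi) = 0$ otherwise. The modules $R$ and $\omega$ are the pullbacks of $V$
along
\[
 t_R(\alpha) = \{j \mid \tau_j(\alpha) \ge 0\}
 \quad\text{and}\quad
 t_\omega(\alpha) = \{j \mid \tau_j(\alpha) > 0\}.
\]
Let $t$ be either of these maps. Then
$t^F(\alpha) = t(\alpha) \cup \{j \mid j \notin Z(F)\}$. So the proof of
Theorem~\ref{t:encode} exhibits $H^i_I(R)$ and $H^i_I(\omega)$ as the pullbacks,
along $t_R$ and $t_\omega$, of one and the same functor $U$ on subsets of
$\{1,\ldots,n\}$. Let $N$ be the pullback of $U$ along $t$.

By Theorem~\ref{t:limit} with $F = \{0\}$, the socle of $N$ is
infinite-dimensional if and only if $H^0_\mm(N^u) \ne 0$ for some edge direction
$u$. Now $H^0_\mm(N^u)$ is the kernel of $N^u \to \bigoplus_\rho (N^u)_\rho$,
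where $\rho$ runs over the rays of $Q$. In degree $\alpha$ this map is
\begin{equation}\label{eq:U}
 U(\pi) \longrightarrow \bigoplus_\rho
 U\bigl(\pi \cup \{j \mid \tau_j(u) = 0,\ \tau_j(\rho) \ne 0\}\bigr),
 \quad\text{where } \pi = t^u(\alpha).
\end{equation}

The values of $t^u$ are exactly the sets $\pi(C)$ for chambers $C$ with
$u \in \overline C$. Indeed, if $u \in \overline C$ and $\alpha \in C$, then
$t^u(\alpha) = \pi(C)$. Conversely, given $\alpha$, take $s$ large and
$\varepsilon > 0$ small. The point $\alpha + su \pm \varepsilon f_Q$, with the plus
sign for $t_R$ and the minus sign for $t_\omega$, lies in a chamber $C$ with
$u \in \overline C$ and $\pi(C) = t^u(\alpha)$. Moreover, the edge directions in
$\overline C$ span precisely its extreme rays. Hence, for $R$ and $\omega$ alike,
the socle is infinite-dimensional if and only if (\ref{eq:U}) fails to be
injective for some pair $(C,u)$ as in the theorem, with $\pi = \pi(C)$.

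It remains to compare (\ref{eq:U}) with (\ref{eq:crit}), and we may do so using
$\omega$. If $\pi(C)$ is empty, then $\overline C = -\RR_+Q$ and $-u$ spans a ray
$\rho$ of $Q$. For this ray $\pi(C,u,\rho) = \pi(C)$, so both maps are injective.

Suppose that $\pi(C)$ is nonempty. We use the cellular formula for
$H^i_I(\omega)$, as in \cite{Yan}. Applying $\Gamma_I$ to the injective resolution
of $\omega$ keeps the summands with $P_F \supseteq I$. In a degree $\beta$ with
$\pi = t_\omega(\beta)$ nonempty, the nonzero summands are those for which $F$
lies in no facet indexed by $\pi$. They form the cellular chain complex of the
pair $(\Delta,\Delta_\pi)$, in which $F$ is a cell of dimension $\dim F - 1$.
Thus
\[
 H^i_I(\omega)_\beta = H_{d-i-1}(\Delta,\Delta_\pi;\kk),
\]
and multiplication by a monomial is the map induced by inclusion of pairs. For a
lattice point $\alpha \in C$ and $s \gg s' \gg 0$, the component of (\ref{eq:U})
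at $\rho$ is multiplication from degree $\alpha + su$ to degree
$\alpha + su + s'f_\rho$. The values of $t_\omega$ at these degrees are $\pi(C)$
and $\pi(C,u,\rho)$. So (\ref{eq:U}) is (\ref{eq:crit}).
\end{proof}

\begin{cor}\label{c:top}
The module $H^{d-1}_I(R)$ has infinite-dimensional socle if and only if some
connected component of $\Delta$ has at least two vertices and is disjoint from
some facet of the polytope.
\end{cor}

\begin{proof}
The components of $\Delta$ that miss $\Delta_\pi$ form a basis of
$H_0(\Delta,\Delta_\pi;\kk)$, and the maps in (\ref{eq:crit}) are coordinate
projections. So (\ref{eq:crit}) has a kernel exactly when some component lies in
the kernel. Fix a component, and let $X$ index the facets that meet it. The
component is a nonzero element of the kernel if and only if
$X \cap \pi(C) = \emptyset$ and
\begin{equation}\label{eq:star}
 \text{for every ray $\rho$, some $j \in X$ has }
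 \tau_j(u) = 0 \text{ and } \tau_j(\rho) \ne 0.
\end{equation}
If the component is a single vertex, then (\ref{eq:star}) fails for the
corresponding ray. If $X$ indexes all facets, then $\pi(C)$ must be empty, so
$-u$ spans a ray of $Q$, and (\ref{eq:star}) fails for that ray.

Now suppose that the component has two vertices and misses a facet. The $\tau_j$
with $j \in X$ have no common zero other than $0$. So the cone
$Y = \{\tau_j \le 0 \text{ for all } j \in X\}$ is pointed and contains no ray of
$Q$. It strictly contains $-\RR_+Q$, because facet inequalities are irredundant.
Hence $Y$ has an extreme ray $\RR_+u$ outside $-\RR_+Q$, and the line $\RR u$
contains no ray of $Q$. This line is cut out by the $\tau_j$ with $j \in X$ that
vanish on $u$, so (\ref{eq:star}) holds. Finally, $Y$ is a union of closed
chambers. Any chamber $C \subseteq Y$ with $u \in \overline C$ has $\RR_+u$ as an
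extreme ray and satisfies $X \cap \pi(C) = \emptyset$.
\end{proof}

\begin{example}\label{e:polygon}
Let $d = 3$, so the polytope is an $n$-gon. By Corollary~\ref{c:top}, $H^2_I(R)$
has infinite-dimensional socle exactly when some component of $\Delta$ is a path
with at least $1$ and at most $n-3$ edges. A single edge of a square gives the
example of Hartshorne \cite{Har}.
\end{example}

The last example shows that the face lattice does not determine the answer in
other cohomological degrees.

\begin{example}\label{e:cube}
Use coordinates $(x,y,z,w)$ on $\ZZ^4$. Let $Q_1$ and $Q_2$ be the saturated
semigroups with facet functionals
\[
 Q_1\colon\ w \pm x,\ w \pm y,\ w \pm z
 \qquad\text{and}\qquad
 Q_2\colon\ 2w - z \pm x,\ w \pm y,\ w \pm z.
\]
Both are cones over combinatorial cubes. In each case let $I$ be the prime ideal
of the facet $z = w$, so $\Delta$ is a solid square, and take $i = 2$. The group
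$H_1(\Delta,\Delta_\pi;\kk)$ is nonzero exactly when $\Delta_\pi$ is a pair of
opposite edges.

For $Q_1$, the identity $(w+x) + (w-x) = (w+y) + (w-y)$ shows that no chamber
produces such a pair. So the socle of $H^2_I(\kk[Q_1])$ is finite-dimensional.

For $Q_2$, let $C$ be the chamber containing $(0,0,3,1)$. The functionals positive
on $C$ are $w \pm y$ and $w + z$, so $\Delta_{\pi(C)}$ is a pair of opposite
edges. The vector $u = (0,1,2,1)$ lies in $\overline C$, and it spans an extreme
ray because the independent functionals $2w - z \pm x$ and $w - y$ vanish on it.
Each ray $\rho$ of $Q_2$ lies on exactly one of the two facets $2w - z \pm x = 0$.
So each $\Delta_{\pi(C,u,\rho)}$ is a path with three edges, and the target of
(\ref{eq:crit}) is zero. Hence the socle of $H^2_I(\kk[Q_2])$ is
infinite-dimensional.
\end{example}

\begin{thebibliography}{DMMOW}

\bibitem[DMMOW]{DMMOW}
H.~Dao, E.~Miller, J.~Monta\~no, C.~O'Neill, and K.~Woods,
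\emph{Quasipolynomial behavior via constructibility in multigraded algebra},
arXiv:2512.18536.

\bibitem[GW]{GW}
S.~Goto and K.~Watanabe, \emph{On graded rings, II ($\ZZ^n$-graded rings)},
Tokyo J. Math. \textbf{1} (1978), 237--261.

\bibitem[Har]{Har}
R.~Hartshorne, \emph{Affine duality and cofiniteness}, Invent. Math. \textbf{9}
(1970), 145--164.

\bibitem[HM03]{HM03}
D.~Helm and E.~Miller, \emph{Bass numbers of semigroup-graded local cohomology},
Pacific J. Math. \textbf{209} (2003), 41--66.

\bibitem[HM05]{HM05}
D.~Helm and E.~Miller, \emph{Algorithms for graded injective resolutions and
local cohomology over semigroup rings}, J. Symbolic Comput. \textbf{39} (2005),
373--395. arXiv:math/0309256.

\bibitem[HTY]{HTY}
R.~Hemmecke, A.~Takemura, and R.~Yoshida, \emph{Computing holes in semi-groups
and its applications to transportation problems}, arXiv:math/0607599.

\bibitem[Hsi]{Hsi}
J.-C.~Hsiao, \emph{D-module structure of local cohomology modules of toric
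algebras}, arXiv:1005.1972.

\bibitem[ILL+]{ILL}
S.~Iyengar, G.~Leuschke, A.~Leykin, C.~Miller, E.~Miller, A.~Singh, and
U.~Walther, \emph{Twenty-four hours of local cohomology}, Graduate Studies in
Mathematics, vol.~87, Amer. Math. Soc., 2007.

\bibitem[Kat]{Kat}
L.~Katth\"an, \emph{Non-normal affine monoids}, arXiv:1209.6258.

\bibitem[Kho]{Kho}
A.~G.~Khovanskii, \emph{Newton polyhedron, Hilbert polynomial, and sums of
finite sets}, Funct. Anal. Appl. \textbf{26} (1992), 276--281.

\bibitem[Len]{Len}
H.~W.~Lenstra, Jr., \emph{Integer programming with a fixed number of variables},
Math. Oper. Res. \textbf{8} (1983), 538--548.

\bibitem[MY]{MY}
L.~F.~Matusevich and B.~Yu, \emph{Graded local cohomology of modules over
semigroup rings}, arXiv:2211.10577.

\bibitem[Mil]{Mil}
E.~Miller, \emph{Homological algebra of modules over posets}, arXiv:2008.00063.

\bibitem[MS]{MS}
E.~Miller and B.~Sturmfels, \emph{Combinatorial commutative algebra}, Graduate
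Texts in Mathematics, vol.~227, Springer, 2005.

\bibitem[Per]{Per}
M.~Perling, \emph{On the local cohomology of reflexive modules of rank one over
normal semigroup rings}, arXiv:math/0503558.

\bibitem[Sch]{Sch}
A.~Schrijver, \emph{Theory of linear and integer programming}, Wiley, 1986.

\bibitem[SM]{SM}
L.~J.~Stockmeyer and A.~R.~Meyer, \emph{Word problems requiring exponential
time}, Proc. 5th ACM Symposium on Theory of Computing, 1973, 1--9.

\bibitem[Yan]{Yan}
K.~Yanagawa, \emph{Squarefree modules and local cohomology modules at monomial
ideals}, Local cohomology and its applications, Lecture Notes in Pure and Appl.
Math., vol.~226, Dekker, 2002, 207--231.

\end{thebibliography}

\end{document}
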